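# Optimal heat bounds for quantum metrology with arbitrary states, control and noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor that is used repeatedly must be reset without knowledge of the parameter it has measured. Chu and Cai bounded the heat of this reset by the quantum Fisher information (QFI), for a pure probe with a fixed Hamiltonian and no prior information. We determine the optimal form of this principle for protocols with mixed states, control, feedback and noise. If a closed cycle achieves a fraction $f$ of the Heisenberg-limited QFI, its least possible worst-case heat is exactly $k_BT[\log2-H_2(\frac{1+\sqrt f}{2})]$, where $H_2$ is the binary entropy. The same bound holds on average for a class of priors that includes localized ones. For the erasure step alone we obtain optimal bounds that exceed the earlier one by a factor diverging as $f\to0$. For uncorrelated probes, we prove that the heat grows at least logarithmically with the QFI.

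*Introduction.—* Landauer's principle assigns a minimal heat to the erasure of information [1,2]. In metrology the relevant information is the QFI $F_Q$, which limits the attainable precision [3]. Chu and Cai connected the two [4]. For a pure probe evolving under $H_\lambda=\lambda h$ for a time $t$, they showed that the heat, averaged uniformly over $\lambda$, obeys

$$\langle\Delta Q\rangle\ge \log(2)\,k_BT\,\frac{F_Q}{t^2\|h\|^2},\tag{1}$$

where $\|h\|$ is the largest eigenvalue of $h$ minus the smallest. They also stated a version at fixed $\lambda$ for general unitary encodings. Dooley *et al.* showed that this version fails for some optimal measurements [5]. Chu and Cai then replaced it by an inequality for one particular measurement, and left the inclusion of prior information open [6].

Other results address different costs or run in the opposite direction. The average work of an estimation cycle can vanish when each stage is adapted to the actual state [7]. Work and entropy production have been related to the QFI for thermal probes [8] and for Gaussian steady states [9]. The Fisher information bounds the Holevo information and the asymmetry from above [10,11], and the asymmetry limits Bayesian errors [12]. To our knowledge, no heat bound in terms of the QFI is known for a general sensing cycle.

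Here we prove such a bound and show that it is optimal. The proof rests on an interpolation formula, which expresses the QFI at one parameter value through the evolution at a lattice of other values. This lets us control the heat by the QFI at a *single working point*, whatever the protocol.

*Background on quantum metrology.—* A device $A$ comprises all probes, ancillas and memories. It starts in any state $\rho_0$, uncorrelated with an environment $E$ in a Gibbs state $\gamma$ at temperature $T$. Both are finite dimensional, and none of our bounds depends on their dimensions. Logarithms are natural and $\hbar=1$. During the interrogation, $AE$ evolves under

$$H_\lambda(s)=\lambda h(s)+H_0(s),\qquad \tau=\int_0^t\|h(s)\|\,ds>0.\tag{2}$$

Here $h$ and $H_0$ are arbitrary piecewise continuous operators on $AE$, and $\lambda$-independent gates may be inserted at any time. This covers non-Markovian noise, error correction, and measurements with feedback. If $\rho_\lambda$ is the resulting state of the device, then [13]

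$$f_\lambda=F_Q[\rho_\lambda]/\tau^2\le1,\tag{3}$$

with equality at the Heisenberg limit. A $\lambda$-independent unitary on $AE$ then performs any remaining read-out and the reset. The heat $\Delta Q^\lambda$ is the total increase in the mean energy of $E$. The cycle is *closed* if $A$ returns to $\rho_0$ for every $\lambda$.

A reset tuned to one value $\lambda_0$ can be free at that value, so a bound must involve other values as well. We use the Fejér density

$$K_{\lambda_0}(\lambda)=\frac{1-\cos[\tau(\lambda-\lambda_0)]}{\pi\tau(\lambda-\lambda_0)^2},\tag{4}$$

which has a central peak of width $\sim1/\tau$ and algebraic tails. A *window prior* is a mixture $\int K_{\lambda_0}\,\mu(d\lambda_0)$, and for such a prior we set $f=\int f_{\lambda_0}\,\mu(d\lambda_0)$. For a single window, $f=f_{\lambda_0}$. Widening $\mu$ gives the flat average of Eq. (1). Narrower windows are allowed too, because our inequalities remain valid if $\tau$ is replaced throughout by a larger number.

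*Main result.—* With $H_2(q)=-q\log q-(1-q)\log(1-q)$, define the increasing convex function

$$\Phi(f)=\log2-H_2\Big(\frac{1+\sqrt f}{2}\Big)=\sum_{k\ge1}\frac{f^k}{2k(2k-1)}.\tag{5}$$

All proofs are given in the Supplementary Methods.

**Theorem 1.** *For every closed cycle and every window prior,*

$$\langle\Delta Q\rangle\ge k_BT\,\Phi(f).\tag{6}$$

*In particular, with no reference to a prior,*

$$\sup_\lambda\Delta Q^\lambda\ge k_BT\,\Phi\big(\sup_\lambda f_\lambda\big).\tag{7}$$

*Both bounds are optimal. For each $f\in[0,1)$ there are closed cycles with $f_\lambda\equiv f$ whose heat is independent of $\lambda$ and arbitrarily close to $k_BT\Phi(f)$.*

Since $\Phi(f)\ge f/2$, the Cramér–Rao bound [3] turns Eq. (6) into

$$(\delta\lambda)^2\,\langle\Delta Q\rangle\ge\frac{k_BT}{2\tau^2}.\tag{8}$$

Here $(\delta\lambda)^2$ is the variance of any locally unbiased estimator at $\lambda_0$, and the heat is averaged over $K_{\lambda_0}$. The minimal heat tends to $k_BT\log2$ at the Heisenberg limit. For $0<f<1$, however, $\Phi(f)<f\log2$. Thus Eq. (1) is false for general closed cycles, and the best universal linear coefficient is $1/2$.

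The theorem has two extensions. If the cycle is not closed, Eq. (6) holds with $k_BT[S(\bar\rho_{\rm out})-S(\rho_0)]$ added on the left. Here $S$ is the von Neumann entropy and $\bar\rho_{\rm out}$ is the average final state of $A$. For a closed cycle and an *arbitrary* prior $P$,

$$\langle\Delta Q\rangle_P\ge k_BT\,\Phi\big([\langle f_\lambda\rangle_P-\epsilon_P]_+\big),\qquad \epsilon_P=\sum_{n\in\mathbb Z}\frac{4\,\delta_n}{(2n+1)^2\pi^2},\tag{9}$$

where $[y]_+=\max(y,0)$ and $\delta_n$ is the total variation distance between $P$ and its translate by $(2n+1)\pi/\tau$. For a uniform prior on an interval of length $L\gg1/\tau$, we have $\epsilon_P=O[\log(\tau L)/(\tau L)]$.

*Erasure of quantum Fisher information.—* Theorem 1 concerns net heat, so it credits the device for any heat absorbed while becoming mixed. We now consider the erasure step alone, which is the quantity bounded in Ref. [4]. A $\lambda$-independent unitary couples $A$ to a fresh thermal environment and takes every $\rho_\lambda$ to one state $\rho$, releasing heat $\Delta Q_{\rm er}^\lambda$. The noise during the interrogation need not be thermal.

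**Theorem 2.** *For every protocol and every window prior, the largest eigenvalue of $\bar\rho=\langle\rho_\lambda\rangle$ is at most $(1+\sqrt{1-f})/2$, and*

$$\frac{\langle\Delta Q_{\rm er}\rangle}{k_BT}+S(\rho)\ge S(\bar\rho)\ge H_2\Big(\frac{1-\sqrt{1-f}}{2}\Big).\tag{10}$$

*Suppose that the erased system is a classical record, so that all $\rho_\lambda$ are diagonal in one basis and $F_Q$ is the Fisher information of the outcomes. Then*

$$\frac{\langle\Delta Q_{\rm er}\rangle}{k_BT}+S(\rho)\ge S(\bar\rho)\ge H_2(f/2).\tag{11}$$

*Equation (10) is optimal for every window prior, and Eq. (11) is optimal for a single window.*

Both right-hand sides strictly exceed $f\log2$ for $0<f<1$. For small $f$ they behave as $\frac f4\log\frac1f$ and $\frac f2\log\frac1f$. Theorem 2 therefore implies Eq. (1), improves it by an unbounded factor, and removes its assumptions of a pure probe and a fixed Hamiltonian.

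Equation (11) also repairs the bound at a fixed working point. The optimal measurements of Ref. [5] have almost no outcome entropy at $\lambda_0$. Over the window around $\lambda_0$, however, every optimal measurement has entropy at least $H_2(F_Q/2\tau^2)$. The qubit measurements with vanishing entropy at $\lambda_0$ are the ones that saturate this bound.

The normalization by $\tau$ matters. Reference [4] used the local generator $h_\lambda=iU_\lambda^\dagger\partial_\lambda U_\lambda$ for general encodings $U_\lambda$. We show below that a protocol can have $F_Q=\|h_{\lambda_0}\|^2$ at $\lambda_0$ and still dissipate arbitrarily little heat for all $\lambda$.

*Application to multi-qubit quantum metrology.—* The bounds above never exceed $k_BT\log2$, a cost at which a Greenberger–Horne–Zeilinger (GHZ) state of any size can be reset [4]. Uncorrelated probes behave differently. Let $\rho_0=\bigotimes_j\rho_j$, and let the device evolve in isolation under $H_\lambda=\lambda\sum_jh_j$, with $t\|h_j\|\le\tau_1$. The blocks $j$ may be mixed and may all differ. Their read-out and reset may be collective.

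**Theorem 3.** *Let $F_Q$ be the total QFI before read-out. For every closed cycle and every prior supported in an interval of length $2\pi/\tau_1$,*

$$\langle\Delta Q\rangle\ge-k_BT\log\Big\langle\exp\Big[-\frac{F_Q}{2\tau_1^2}\sin^2\frac{\tau_1(\lambda-\lambda')}{2}\Big]\Big\rangle,\tag{12}$$

*where $\lambda$ and $\lambda'$ are drawn independently. For the uniform prior on such an interval, and for the flat average,*

$$\langle\Delta Q\rangle\ge\frac{k_BT}{2}\log\Big(1+\frac{F_Q}{2\tau_1^2}\Big).\tag{13}$$

*When $F_Q/\tau_1^2$ is an integer, Eq. (13) can be approached to within $\frac12k_BT\log(\pi e)$.*

Logarithmic growth is known asymptotically for identical pure probes [14], and was fitted numerically in Ref. [4]. Equation (13) establishes it at every size and for all mixed product states. For $N$ qubits with $h=\sum_i\sigma^z_i/2$, divided into uncorrelated blocks of at most $k$ qubits, it gives

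$$k^2\ge\frac{F_Q}{2t^2\,(e^{2\langle\Delta Q\rangle/k_BT}-1)}.\tag{14}$$

Reaching even the standard quantum limit $F_Q=Nt^2$ at bounded heat thus requires correlations across at least of order $\sqrt N$ qubits.

*Summary & outlook.—* We have found the exact minimal heat of a metrological cycle as a function of its QFI, together with the optimal cost of erasing a probe state or a measurement record. The results concern one parameter that enters the Hamiltonian linearly. Equation (9) becomes uninformative for priors much narrower than $1/\tau$, and Eq. (12) covers these only in the absence of control. The optimal trade-off for such priors, the optimal additive constant in Eq. (13), and the case of several parameters remain open.

## Supplementary Methods

Write $\Omega=\rho_0\otimes\gamma$ and $\Omega_\lambda=U_\lambda\Omega U_\lambda^\dagger$, where $U_\lambda$ is the interrogation unitary on $AE$. By a change of global phase, we take the spectrum of each $h(s)$ to lie in $[-\|h(s)\|/2,\|h(s)\|/2]$. If $\Omega$ has eigenvalues $p_i$, define in its eigenbasis

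$$\mathcal Q(X)=\sum_{i,j}\frac{(p_i-p_j)^2}{2(p_i+p_j)}\,|X_{ij}|^2,\tag{S.1}$$

omitting terms with $p_i+p_j=0$. The standard formula for the QFI [3] reads $F_Q[\Omega_\lambda]=4\mathcal Q(h_\lambda)$.

### Interpolation in the parameter

For $n\in\mathbb Z$, put $x_n=(2n+1)\pi$ and $w_n=4/x_n^2$, so that $\sum_nw_n=1$. Fix a working point $\lambda_*$ and let $\lambda_n=\lambda_*+x_n/\tau$.

**Lemma 1.** *For every protocol,*

$$\frac2\tau\,\partial_\lambda U_\lambda\big|_{\lambda_*}=\sum_n(-1)^nw_nU_{\lambda_n},\tag{S.2}$$

$$\int K_{\lambda_*}(\lambda)\,\Omega_\lambda\,d\lambda=\sum_nw_n\,\frac{\Omega_{\lambda_*}+\Omega_{\lambda_n}}{2}.\tag{S.3}$$

Equation (S.2) is the classical Riesz–Boas formula [15]. Band limitation in a Hamiltonian parameter has been used before for shift rules [16] and for Bayesian precision limits [17].

*Proof.* The Fourier series of the triangle wave is

$$\sum_nw_ne^{i\omega x_n}=1-2|\omega|,\qquad|\omega|\le1.$$

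Put $x=\tau(\lambda-\lambda_*)$. The average of $e^{i\omega x}$ over $K_{\lambda_*}$ is $[1-|\omega|]_+$. Hence (S.3) holds for the function $e^{i\omega x}$ when $|\omega|\le1$. Since $(-1)^n=ie^{-ix_n/2}$, we also have, for $|\omega|\le1/2$,

$$\sum_n(-1)^nw_ne^{i\omega x_n}=i\big(1-2|\omega-\tfrac12|\big)=2i\omega.$$

This is (S.2) for the function $e^{i\omega x}$.

Now approximate $U_\lambda$ by a Trotter product of $\lambda$-independent unitaries and factors $\exp[-i\lambda\int_Ih(s)ds]$ over short intervals $I$. Expanding in spectral projectors writes this product as a finite sum of terms $C_\omega e^{i\omega x}$ with $|\omega|\le1/2$. The corresponding state has frequencies $|\omega|\le1$. Both identities therefore hold for the approximants.

The approximants converge locally uniformly in complex $\lambda$, so their derivatives converge too. They are unitary for real $\lambda$, so dominated convergence applies to the sums and the integral. ∎

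### Proof of Theorem 1

We first prove an entropy inequality. In the language of Ref. [18], it bounds a quantum Jensen–Shannon divergence from below by that of the Nussbaum–Szkoła distributions.

**Lemma 2.** *For every state $\Omega$ and unitary $Z$, we have $\mathcal Q(Z)\le1$ and*

$$S\Big(\frac{\Omega+Z\Omega Z^\dagger}{2}\Big)-S(\Omega)\ge\Phi\big(\mathcal Q(Z)\big).\tag{S.4}$$

*Proof.* Let $\eta(y)=-y\log y$. For $y\ge0$,

$$\eta(y)=\int_0^\infty\big[1-e^{-uy}-y(1-e^{-u})\big]\frac{du}{u^2}.\tag{S.5}$$

Indeed, both sides vanish at $y=0$ and $y=1$, and both have second derivative $-1/y$. The Golden–Thompson inequality [19], $\operatorname{tr}e^{X+Y}\le\operatorname{tr}e^Xe^Y$ for Hermitian $X$ and $Y$, gives

$$\operatorname{tr}e^{-u(\Omega+Z\Omega Z^\dagger)/2}\le\sum_{i,j}|Z_{ij}|^2e^{-u(p_i+p_j)/2}.$$

The matrix $|Z_{ij}|^2$ is doubly stochastic. The constant and linear terms of (S.5) therefore contribute equally to the two sides of

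$$S\Big(\frac{\Omega+Z\Omega Z^\dagger}{2}\Big)\ge\sum_{i,j}|Z_{ij}|^2\,\eta\Big(\frac{p_i+p_j}{2}\Big),$$

and this inequality follows by integrating over $u$. Double stochasticity also gives $S(\Omega)=\frac12\sum_{i,j}|Z_{ij}|^2[\eta(p_i)+\eta(p_j)]$.

Put $m_{ij}=|Z_{ij}|^2(p_i+p_j)/2$ and $r_{ij}=(p_i-p_j)/(p_i+p_j)$. Subtracting the last two expressions shows that the left side of (S.4) is at least $\sum m_{ij}\Phi(r_{ij}^2)$. We have $\sum m_{ij}=1$ and $\sum m_{ij}r_{ij}^2=\mathcal Q(Z)$, with $r_{ij}^2\le1$. Jensen's inequality completes the proof. ∎

*From heat to entropy.* This step is the standard Landauer argument [2]. Let $\bar\Omega=\langle\Omega_\lambda\rangle$, and let $\bar\gamma$ be the average final state of $E$. The Gibbs variational principle gives $\langle\Delta Q\rangle\ge k_BT[S(\bar\gamma)-S(\gamma)]$. The last unitary does not depend on $\lambda$, so subadditivity gives $S(\bar\gamma)+S(\bar\rho_{\rm out})\ge S(\bar\Omega)$. Hence, for any prior,

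$$\frac{\langle\Delta Q\rangle}{k_BT}+S(\bar\rho_{\rm out})-S(\rho_0)\ge S(\bar\Omega)-S(\Omega).\tag{S.6}$$

*From entropy to the QFI.* Define the unitaries $Z_n=(-1)^nU_{\lambda_*}^\dagger U_{\lambda_n}$. By (S.2), $\sum_nw_nZ_n=-2ih_{\lambda_*}/\tau$. The form $\mathcal Q$ is convex, and the QFI does not increase under a partial trace. Thus

$$\sum_nw_n\mathcal Q(Z_n)\ge\frac{F_Q[\Omega_{\lambda_*}]}{\tau^2}\ge f_{\lambda_*}.\tag{S.7}$$

For the prior $K_{\lambda_*}$, we use (S.3), the concavity of $S$, Lemma 2 and the convexity of $\Phi$ to obtain

$$S(\bar\Omega)-S(\Omega)\ge\sum_nw_n\Big[S\Big(\frac{\Omega+Z_n\Omega Z_n^\dagger}{2}\Big)-S(\Omega)\Big]\ge\sum_nw_n\Phi\big(\mathcal Q(Z_n)\big)\ge\Phi(f_{\lambda_*}).$$

The same concavity and convexity extend this to mixtures of windows. With (S.6), this proves Eq. (6) and its version for cycles that are not closed. Equation (7) follows because a supremum is at least any average.

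*Arbitrary priors.* Let $\nu_n$ be the minimum of the measure $P$ and its translate by $-x_n/\tau$. It has mass $1-\delta_n$. Both $\nu_n$ and its translate by $x_n/\tau$ are dominated by $P$, so

$$\bar\Omega=\int\frac{\Omega_{\lambda_*}+\Omega_{\lambda_*+x_n/\tau}}{2}\,\nu_n(d\lambda_*)+\int\Omega_\lambda\,\nu_n'(d\lambda)$$

for a positive measure $\nu_n'$. Every $\Omega_\lambda$ has entropy $S(\Omega)$. Regard $Z_n$ as a function of $\lambda_*$. Concavity, Lemma 2, $\Phi(0)=0$ and $\mathcal Q(Z_n)\le1$ give

$$S(\bar\Omega)-S(\Omega)\ge\Phi\Big(\int\mathcal Q(Z_n)\,d\nu_n\Big)\ge\Phi\big([\langle\mathcal Q(Z_n)\rangle_P-\delta_n]_+\big).$$

Averaging with weights $w_n$, and using (S.7) and the convexity of $y\mapsto\Phi([y]_+)$, proves Eq. (9). For a uniform prior of length $L$, $\delta_n=\min(1,|x_n|/\tau L)$, which gives the stated estimate of $\epsilon_P$.

### Attainability

We use the swap protocol of Reeb and Wolf [2]. Take full-rank states $\sigma$ and $\rho$ of $A$. Let the environment consist of $M+1$ copies of $A$ with Hamiltonians $-k_BT\log\sigma_k$, where $\sigma_k=\sigma+(k/M)(\rho-\sigma)$ for $k=0,\dots,M$. Their Gibbs states are $\sigma_k$. Swapping $A$ with each copy in turn leaves it exactly in $\rho$, whatever its input. The heat is

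$$\frac{\Delta Q^\lambda}{k_BT}=\operatorname{tr}[(\sigma-\rho_\lambda)\log\sigma]+\sum_{k=1}^M\operatorname{tr}[(\sigma_k-\sigma_{k-1})\log\sigma_k]\ \xrightarrow{M\to\infty}\ -\operatorname{tr}(\rho_\lambda\log\sigma)-S(\rho).\tag{S.8}$$

States without full rank are treated as limits.

For Theorem 1, take a qubit with $\rho_0=(1+\sqrt f\,\sigma^x)/2$ and $H_\lambda=\lambda\sigma^z/2$. Then $\tau=t$ and $f_\lambda\equiv f$. With $\rho=\rho_0$ and $\sigma$ maximally mixed, the heat is independent of $\lambda$. In units of $k_BT$ it tends to $\log2-S(\rho_0)=\Phi(f)$. This completes the proof of Theorem 1. ∎

To see why $\|h_\lambda\|$ cannot replace $\tau$, take $U_\lambda=e^{-i\lambda t\sigma^z/4}e^{-i\varepsilon\sigma^x}e^{i\lambda t\sigma^z/4}$ with small $\varepsilon>0$. Let $|\psi\rangle$ be an equal superposition of the eigenvectors of $h_{\lambda_0}$, so that $F_Q=\|h_{\lambda_0}\|^2>0$ at $\lambda_0$. Every output lies within distance $\varepsilon$ of $|\psi\rangle$. With $\sigma=(1-\varepsilon)|\psi\rangle\langle\psi|+\varepsilon|\psi^\perp\rangle\langle\psi^\perp|$, the heat (S.8) is at most $-\log(1-\varepsilon)+\varepsilon^2\log(1/\varepsilon)$ for all $\lambda$. This tends to zero with $\varepsilon$.

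### Proof of Theorem 2

The first inequality in each of Eqs. (10) and (11) is Landauer's principle applied to $\bar\rho$. For the others we begin with a single window $K_{\lambda_*}$, and write $\dot\rho=\partial_\lambda\rho_\lambda|_{\lambda_*}$.

Let $|\Psi\rangle$ purify $\Omega$, and put $|\Psi_\lambda\rangle=U_\lambda|\Psi\rangle$. Add a register with orthonormal basis $|n\rangle$, and let $B$ denote everything other than $A$. Define the unit vectors

$$|a\rangle=\sum_n\sqrt{w_n}\,|\Psi_{\lambda_*}\rangle|n\rangle,\qquad|b\rangle=\sum_n(-1)^n\sqrt{w_n}\,|\Psi_{\lambda_n}\rangle|n\rangle.$$

By Lemma 1,

$$\rho_{\lambda_*}=\operatorname{tr}_B|a\rangle\langle a|,\qquad\bar\rho=\operatorname{tr}_B\frac{|a\rangle\langle a|+|b\rangle\langle b|}{2},\qquad\frac{\dot\rho}{\tau}=\operatorname{tr}_B\frac{|a\rangle\langle b|+|b\rangle\langle a|}{2}.\tag{S.9}$$

In particular $\operatorname{Re}\langle a|b\rangle=0$. The vectors $|u_\pm\rangle=(|a\rangle\pm i|b\rangle)/2$ are therefore orthogonal, and $\bar\rho=\sum_\pm\operatorname{tr}_B|u_\pm\rangle\langle u_\pm|$. We bound the trace norm

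$$d=\big\|\operatorname{tr}_A\big(|u_+\rangle\langle u_+|-|u_-\rangle\langle u_-|\big)\big\|_1$$

from both sides.

*Upper bound.* This step adapts the purification method for bounding the QFI [20]. Choose a Hermitian unitary $Y$ on $B$ that attains the trace norm, so that $d=-\operatorname{Im}\langle a|Y|b\rangle$. Then $|c\rangle=|b\rangle+id\,Y|a\rangle$ satisfies $\langle c|c\rangle=1-d^2$.

Let $L$ be the symmetric logarithmic derivative on $A$, for which $\operatorname{tr}(L\dot\rho)=\operatorname{tr}(\rho_{\lambda_*}L^2)=F_Q$. The number $\langle a|LY|a\rangle$ is real, so

$$\frac{F_Q}{\tau}=\operatorname{Re}\langle a|L|b\rangle=\operatorname{Re}\langle a|L|c\rangle\le\sqrt{F_Q(1-d^2)}.$$

Hence $d\le\sqrt{1-f_{\lambda_*}}$.

*Lower bound.* Let $1-q$ be the largest eigenvalue of $\bar\rho$, with eigenvector $|v\rangle$. We may assume $q<1/2$, since otherwise the eigenvalue bound is immediate. Split $u_\pm=u_\pm'+u_\pm''$, where $|u_\pm'\rangle=(|v\rangle\langle v|\otimes1)|u_\pm\rangle$. The squared norms of the two vectors $u'_\pm$ sum to $1-q$, and those of $u''_\pm$ sum to $q$. Orthogonality of $u_\pm$ implies

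$$|\langle u_+'|u_-'\rangle|=|\langle u_+''|u_-''\rangle|=:\kappa.$$

For any two vectors,

$$\big\||y\rangle\langle y|-|z\rangle\langle z|\big\|_1=\sqrt{(\langle y|y\rangle+\langle z|z\rangle)^2-4|\langle y|z\rangle|^2}.$$

The trace over $A$ removes the cross terms between the primed and doubly primed parts. It preserves the trace norm of the primed part, whose factor on $A$ is $|v\rangle\langle v|$. It cannot increase the trace norm of the other part. By the triangle inequality,

$$d\ge\sqrt{(1-q)^2-4\kappa^2}-\sqrt{q^2-4\kappa^2}=\frac{1-2q}{\sqrt{(1-q)^2-4\kappa^2}+\sqrt{q^2-4\kappa^2}}\ge1-2q.$$

Together, the two bounds give $1-q\le(1+\sqrt{1-f_{\lambda_*}})/2$.

*Classical records.* Let $\Pi_m$ project onto outcome $m$. Put $\alpha_m=\langle a|\Pi_m|a\rangle$, $\beta_m=\langle b|\Pi_m|b\rangle$ and $g_m=\operatorname{Re}\langle a|\Pi_m|b\rangle$. By (S.9), the average probability of $m$ is $(\alpha_m+\beta_m)/2$, and

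$$f_{\lambda_*}=\sum_{\alpha_m>0}\frac{g_m^2}{\alpha_m}.$$

The Cauchy–Schwarz inequality gives $g_m^2\le\alpha_m\beta_m$.

Let outcome $0$ have the largest average probability $1-q$, and assume $q<1/2$. Write $\alpha=1-\alpha_0$ and $\beta=1-\beta_0$, so that $\alpha+\beta=2q$. Since $g_0=-\operatorname{Re}\langle a|(1-\Pi_0)|b\rangle$, we also have $g_0^2\le\alpha\beta$. Therefore

$$f_{\lambda_*}\le\beta+\frac{\alpha\beta}{1-\alpha}=\frac{2q-\alpha}{1-\alpha}\le2q.$$

The largest average probability is thus at most $1-f_{\lambda_*}/2$. This also holds when $q\ge1/2$, because $f_{\lambda_*}\le1$.

*Entropy bounds.* The largest eigenvalue is convex in the state, and both upper bounds on it are concave in $f$. They therefore extend to mixtures of windows. A spectrum whose largest entry is at most $1-q_0$, with $q_0\le1/2$, is majorized by $(1-q_0,q_0)$. Its entropy is then at least $H_2(q_0)$, which proves Eqs. (10) and (11). The comparison with Eq. (1) follows from $H_2(q)\ge4\log(2)\,q(1-q)$, which is strict for $0<q<1/2$.

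*Optimality.* Take $H_\lambda=\lambda\sigma^z/2$ and the probe $\cos\theta|0\rangle+\sin\theta|1\rangle$, for which $f=\sin^22\theta$. Every window prior dephases it completely, so $\bar\rho$ has eigenvalues $(1\pm\sqrt{1-f})/2$. Equation (S.8) with $\sigma=\bar\rho$ then saturates Eq. (10).

Next, measure this qubit in a basis containing the state it would have at a value $\lambda'$, as in Refs. [5,6]. The other outcome has probability $f\sin^2[t(\lambda-\lambda')/2]$, whose window average is $f/2$. The Fisher information of the record at $\lambda_*$ tends to $ft^2$ as $\lambda'\to\lambda_*$. Erasing the record with (S.8) saturates Eq. (11) in this limit. ∎

### Proof of Theorem 3

The device is isolated during the interrogation, so (S.6) gives

$$\frac{\langle\Delta Q\rangle}{k_BT}\ge S(\bar\rho)-S(\rho_0)=\big\langle D(\rho_\lambda\|\bar\rho)\big\rangle,$$

where $D$ is the relative entropy. We apply the Rényi bound $D(\rho\|\sigma)\ge-2\log\operatorname{tr}\sqrt\rho\sqrt\sigma$, then Jensen's inequality, then Cauchy–Schwarz. This gives an overlap bound familiar from channel coding [21]:

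$$S(\bar\rho)-S(\rho_0)\ge-2\log\operatorname{tr}\big(\langle\sqrt{\rho_\lambda}\rangle\sqrt{\bar\rho}\big)\ge-\log\big\langle\operatorname{tr}\sqrt{\rho_\lambda}\sqrt{\rho_{\lambda'}}\big\rangle.\tag{S.10}$$

The overlap factorizes over the blocks. For block $j$, let $G=th_j/\tau_1$ have eigenvectors $|k\rangle$ and eigenvalue differences $\omega_{kl}\in[-1,1]$. With $W_{kl}=|\langle k|\sqrt{\rho_j}|l\rangle|^2$ and $x=\tau_1(\lambda-\lambda')$, the overlap of this block is the nonnegative number

$$1-2\sum_{k,l}W_{kl}\sin^2(\omega_{kl}x/2).$$

For $|x|\le2\pi$, concavity of the sine on $[0,\pi]$ gives $\sin^2(\omega_{kl}x/2)\ge\omega_{kl}^2\sin^2(x/2)$.

Let $F_j$ be the QFI of the block, and let $p_i$ now denote the eigenvalues of $\rho_j$. The usual comparison between skew information and the QFI reads

$$\sum_{k,l}W_{kl}\,\omega_{kl}^2=\sum_{i,i'}(\sqrt{p_i}-\sqrt{p_{i'}})^2|G_{ii'}|^2\ge\sum_{i,i'}\frac{(p_i-p_{i'})^2}{2(p_i+p_{i'})}|G_{ii'}|^2=\frac{F_j}{4\tau_1^2}.$$

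The overlap of the block is therefore at most $\exp[-(F_j/2\tau_1^2)\sin^2(x/2)]$. Multiplying over blocks and using $F_Q=\sum_jF_j$ in (S.10) proves Eq. (12).

For the uniform prior, $x$ is uniform modulo $2\pi$. With $y=F_Q/2\tau_1^2$,

$$\big\langle e^{-y\sin^2(x/2)}\big\rangle\le\frac1{2\pi}\int_0^{2\pi}\frac{dx}{1+y\sin^2(x/2)}=\frac1{\sqrt{1+y}},$$

which proves Eq. (13). The flat average is obtained from this $\bar\rho$ by dephasing between the eigenspaces of $\sum_jh_j$. That cannot lower the entropy, so Eq. (13) holds for the flat average too.

Finally, take $n$ pure two-level blocks, each with $F_j=\tau_1^2$. Then $\bar\rho$ has a binomial spectrum of variance $n/4$. The maximum-entropy bound for an integer variable [22] gives

$$S(\bar\rho)\le\tfrac12\log\Big[2\pi e\Big(\frac n4+\frac1{12}\Big)\Big]<\tfrac12\log\Big(1+\frac n2\Big)+\tfrac12\log(\pi e).$$

The protocol (S.8) with $\sigma=\bar\rho$ approaches the heat $k_BT\,S(\bar\rho)$. ∎
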